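\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}

\title[Wreath product obstructions to the 3--move conjecture]
{Wreath product obstructions to the Montesinos--Nakanishi 3--move conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K12, 20E22}
\keywords{Link, 3--move, braid, Fox coloring, kei, wreath product,
3--transposition, Borromean rings, Montesinos--Nakanishi conjecture}

\begin{document}

\begin{abstract}
D\k{a}bkowski and Przytycki used Burnside groups to show that the closure of
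the braid $(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$ and the 2--parallel of the
Borromean rings cannot be made trivial by 3--moves. We give a short elementary
proof, by coloring diagrams with $3\times3$ monomial matrices. The only input
from group theory is that some group of exponent 3 is not abelian.
\end{abstract}

\maketitle

A \emph{3--move} inserts or deletes three half-twists in two parallel strands of
an unoriented link. Two links are \emph{3--move equivalent} if they are related
by such moves and isotopy. In 1981 Nakanishi proposed that these moves suffice
to untie everything.

\begin{conjecture}[Montesinos--Nakanishi; {\cite[Problem 1.59(1)]{Kir}}]
Each 3--move equivalence class contains a trivial link.
\end{conjecture}

This is true of the classes of links with at most 19 crossings \cite{BBG}, but
false in general. D\k{a}bkowski and Przytycki \cite[Theorem 6]{DP} proved that
it fails for two links proposed by Chen and by Nakanishi. The first is the
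closure $\hat\gamma$ of the 5--braid
\[
\gamma=(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}.
\]
The second is the 2--parallel $L_{2BR}$ of the Borromean rings. Doubling the
strands of the Borromean braid $(\sigma_1\sigma_2^{-1})^3$ presents it as the
closure of the 6--braid
\[
\beta=(\tau_1\tau_2^{-1})^3,\qquad
\tau_1=\sigma_2\sigma_1\sigma_3\sigma_2,\qquad
\tau_2=\sigma_4\sigma_3\sigma_5\sigma_4 .
\]
The proof in \cite{DP} rests on the structure of the free Burnside groups
$B(4,3)$ and $B(5,3)$ and on calculations in their Lie rings. Miyazawa, Wada and
Yasuhara \cite{MWY} simplified it and extended it to $p$--moves for all odd
primes $p$. They keep the Burnside group of the link, and detect its relators
through coefficients of their Magnus expansions.

\begin{remark}\label{rem:fox}
The trivial link $T_k$ with $k$ components has $3^k$ Fox 3--colorings, and
3--moves do not change the number of such colorings \cite{Prz}. So a given link
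can be equivalent to at most one $T_k$. As in \cite[Remark 2]{DP}, we use this
to determine $k$, and then exclude $T_k$ by a finer invariant.
\end{remark}

The proof below uses no Burnside groups, branched covers, Lie rings or power
series. A Fox 3--coloring labels arcs by the transposition matrices of $S_3$.
For the finer invariant we let the entries of these matrices lie in a group.

The ingredients are known. These matrices form the standard class of
3--transpositions in a wreath product; see Zara \cite{Zar}, Hall \cite{Hal} and
\cite[Section 3]{MS}. Under conjugation they form a commutative kei, and
Niebrzydowski and Przytycki \cite{NP} pointed out that commutative keis give
3--move invariants. Liu \cite{Liu} has compared two coloring numbers in the same
way to obstruct oriented moves, though his finer number is not preserved by
unoriented 3--moves. What we add is the choice of colors, which reduces each of
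the two examples to a single commutator.

\begin{definition}\label{def:col}
Let $G$ be a finite group with $g^3=1$ for all $g\in G$. Regard $G\wr S_3$ as
the group of $3\times3$ matrices that have exactly one nonzero entry in each row
and column, this entry lying in $G$. For $\{i,j,k\}=\{1,2,3\}$ and $g\in G$, let
$t_{ij}(g)=t_{ji}(g^{-1})$ be the matrix with $g$ in position $(i,j)$, $g^{-1}$
in position $(j,i)$ and $1$ in position $(k,k)$. For example,
\[
t_{12}(g)=\begin{pmatrix}0&g&0\\ g^{-1}&0&0\\ 0&0&1\end{pmatrix}.
\]
Let $X_G$ be the set of these $3|G|$ involutions. A \emph{$G$--coloring} of a
link diagram labels its arcs by elements of $X_G$ so that $z=yxy$ at each
crossing, where $y$ labels the overpass and $x,z$ label the underpasses. We
write $\col_G$ for the number of $G$--colorings.
\end{definition}

For the trivial group $G=1$ these are the Fox 3--colorings. For every $G$, a
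diagram of $T_k$ without crossings has $|X_G|^k$ colorings.

\begin{proposition}\label{prop:inv}
The number $\col_G$ is an invariant of 3--move equivalence.
\end{proposition}

\begin{proof}
Two elements of $X_G$ can be written as $x=t_{ij}(g)$, $y=t_{ij}(h)$ or as
$x=t_{ij}(g)$, $y=t_{jk}(h)$ with $k\ne i$. Matrix multiplication gives,
respectively,
\[
xyx=t_{ij}(gh^{-1}g)=t_{ij}(hg^{-1}h)=yxy
\qquad\text{or}\qquad
xyx=t_{ik}(gh)=yxy,
\]
where the first case uses $(gh^{-1})^3=1$. Hence
\begin{equation}\label{eq:key}
yxy\in X_G\quad\text{and}\quad (xy)^3=1\qquad\text{for all }x,y\in X_G.
\end{equation}
Being conjugation by an involution, the operation $x*y=yxy$ satisfies $x*x=x$,
$(x*y)*y=x$ and $(x*y)*z=(x*z)*(y*z)$. As usual, these identities give
invariance under the three Reidemeister moves.

A half-twist changes the colors $(x,y)$ of two parallel strands to $(xyx,x)$.
That is, it multiplies both colors on the left by $xy$, and it leaves their
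product unchanged. Three half-twists therefore multiply both colors by
$(xy)^3=1$. So the twisted and untwisted tangles admit the same colors at their
ends, and in both the end colors determine the coloring.
\end{proof}

Reading a braid on $n$ strands from left to right gives a permutation of
$X_G^n$, in which $\sigma_i$ replaces $(x_i,x_{i+1})$ by
$(x_ix_{i+1}x_i,\,x_i)$. The fixed points of this permutation are the
$G$--colorings of the closed braid. (The opposite convention for $\sigma_i$
gives the mirror image, which does not affect our question.) We write
${}^{s}Y$ for the result of replacing each entry $y$ of a tuple $Y$ by
$sys^{-1}$.

\begin{lemma}\label{lem:braids}\leavevmode
\begin{enumerate}
\item The braid $\gamma$ sends $Y=(x_1,\dots,x_5)$ to ${}^{w^2}Y$, where
$w=x_1x_2x_3x_4x_5$.
\item Split $(x_1,\dots,x_6)$ into the pairs $A=(x_1,x_2)$, $B=(x_3,x_4)$,
$C=(x_5,x_6)$, with products $a=x_1x_2$, $b=x_3x_4$, $c=x_5x_6$. Put
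$u=c^{-1}a^{-1}ca$ and $v=aba^{-1}$. Then $\beta$ sends $(A,B,C)$ to
\[
\bigl({}^{vcv^{-1}c^{-1}}\!A,\ {}^{u}B,\ {}^{ub^{-1}u^{-1}v}C\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the classical action of the full twist, applied twice. In
$\sigma_1\sigma_2\sigma_3\sigma_4$ the first strand passes over all the others,
so $Y$ goes to ${}^{x_1}(x_2,x_3,x_4,x_5,x_1)$. By induction, the $k$th power of
this braid ($k\le5$) shifts $Y$ cyclically by $k$ places and conjugates it by
$x_1\cdots x_k$. The fifth power thus conjugates $Y$ by $w$. This does not
change the product $w$, so the tenth power conjugates $Y$ by $w^2$.

(2) A strand passing under a pair of strands has its color conjugated by the
product of the pair or by its inverse, according to the direction. Thus
$\tau_1$ sends $(A,B,C)$ to $({}^{a}B,A,C)$, and $\tau_2^{-1}$ sends $(A,B,C)$
to $(A,C,{}^{c^{-1}}\!B)$. Applying $\tau_1\tau_2^{-1}$ three times gives
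\begin{align*}
(A,B,C)&\mapsto\bigl({}^{a}B,\ C,\ {}^{c^{-1}}\!A\bigr)
\mapsto\bigl({}^{v}C,\ {}^{c^{-1}}\!A,\ {}^{u}B\bigr)\\
&\mapsto\bigl({}^{vcv^{-1}c^{-1}}\!A,\ {}^{u}B,\ {}^{ub^{-1}u^{-1}v}C\bigr).
\qedhere
\end{align*}
\end{proof}

\begin{theorem}[D\k{a}bkowski--Przytycki]\label{thm:main}
Neither $\hat\gamma$ nor $L_{2BR}$ is 3--move equivalent to a trivial link.
\end{theorem}

\begin{proof}
First take $G=1$, so that the colors are the transpositions of $S_3$. In
Lemma~\ref{lem:braids}, $w$ is an odd permutation, so $w^2=1$. The permutations
$a,b,c$ are even, so they commute, and $u=1$, $v=b$. Both braids therefore fix
every tuple, and $\col_1=3^n$, where $n=5$ or $6$ is the number of strands.

Suppose that one of the two closed braids is equivalent to $T_k$. By
Proposition~\ref{prop:inv} we have $k=n$, and then $\col_G=|X_G|^n$ for every
$G$. So that braid fixes every tuple in $X_G^n$. It remains to find, for each
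braid, one tuple that it moves.

Let $G$ be the group of upper unitriangular $3\times3$ matrices over $\Z_3$. It
has exponent 3, since $(I+N)^3=I+N^3=I$, and it is not abelian. Choose
$g,h\in G$ with $gh\ne hg$, and put $y=t_{13}(1)$. Conjugation by a diagonal
matrix $\diag(d,d',1)$ sends $y$ to $t_{13}(d)$, so it moves $y$ whenever
$d\ne1$.

For $\gamma$, take the tuple $\bigl(t_{12}(g),\,t_{12}(1),\,t_{12}(h),\,y,\,y\bigr)$.
Since $y^2=1$,
\[
w=\begin{pmatrix}0&gh&0\\ g^{-1}h^{-1}&0&0\\ 0&0&1\end{pmatrix},
\qquad
w^2=\diag\bigl(ghg^{-1}h^{-1},\ g^{-1}h^{-1}gh,\ 1\bigr).
\]
By Lemma~\ref{lem:braids}(1), $\gamma$ changes the fourth entry.

For $\beta$, take the tuple
$\bigl(t_{12}(g),\,t_{12}(1),\,y,\,y,\,t_{12}(h),\,t_{12}(1)\bigr)$. Then
$a=\diag(g,g^{-1},1)$ and $c=\diag(h,h^{-1},1)$, so
\[
u=\diag\bigl(h^{-1}g^{-1}hg,\ hgh^{-1}g^{-1},\ 1\bigr).
\]
By Lemma~\ref{lem:braids}(2), $\beta$ changes the third entry.
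\end{proof}

This completes the disproof of the conjecture. The same argument also recovers
the extension in \cite{MWY}: for no odd prime $p$ can $\hat\gamma$ or $L_{2BR}$
be made trivial by $p$--moves, which insert or delete $p$ half-twists. Replace
$S_3$ by the dihedral group $D_p$ acting on $\Z_p$, let $G$ be a finite group
with $g^p=1$ for all $g$, and let $X_G$ be the set of all involutions in the
group $G\wr D_p$ of $p\times p$ monomial matrices. This set is closed under
conjugation, and its elements lie over reflections because $|G|$ is odd.

In place of \eqref{eq:key} we need $z=(xy)^p$ to be trivial for $x,y\in X_G$. If
$x$ and $y$ lie over the same reflection, then $xy$ is diagonal and $z=1$.
Otherwise $xy$ lies over a $p$--cycle. Then $z$ is diagonal and commutes with
$xy$, so its diagonal entries are conjugate to one another. The entry of $x$ at
its fixed index is $1$, and $xzx=z^{-1}$, so the entry of $z$ at that index is
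its own inverse. It is therefore $1$, and again $z=1$. Hence $\col_G$ is
preserved by $p$--moves.

For $G=1$ both braids still act trivially, since $w$ is a reflection and $a,b,c$
are rotations. For the unitriangular group $G$ over $\Z_p$, let $t_{ij}(g)$ lie
over the reflection exchanging $i$ and $j$, with $g$ in position $(i,j)$,
$g^{-1}$ in position $(j,i)$, and all other nonzero entries equal to $1$. The
two tuples above are then moved, by the same calculation.

\end{document}
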